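\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\hn}{\hat\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

{\Large{\centerline{\bf Entropy and Energy of Static Black Holes}}}
{\Large{\centerline{\bf without Spherical Symmetry}}}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
The entropy of a static horizon is tied to its Komar energy by Padmanabhan's relation $S=(1/2)\beta E$. For a special class of spherical metrics he also found $S=4\pi U^2$, where $U$ is the energy obtained from $T_{ab}u^au^b$, and asked whether this survives without symmetry. We answer the question for asymptotically flat black holes obeying the weak energy condition, taking $U$ to be the total mass $M$ less the Killing energy of the matter outside the horizons. (i) For any number of non-degenerate horizons of any shape, $U\geq\sqrt{S/4\pi}$. Thus the Penrose inequality remains true after the whole energy of the matter is subtracted from the mass. (ii) Equality holds for an infinite dimensional family of non-spherical black holes. It fails for a second family, although both have radial pressure equal to minus the energy density. (iii) Together with $S=(1/2)\beta E$, the bound proves, for non-degenerate horizons, the inequality $M+2TS\geq\sqrt{S/\pi}$ conjectured by Khodabakhshi, L\"u and Yang.
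\end{abstract}

\section{Introduction and Motivation}

Two notions of energy enter the thermodynamics of a static spacetime. The Komar energy $E$ includes the pressure, while the energy $U$ is built from the density alone. Padmanabhan \cite{pad} showed that every static horizon obeys $S=(1/2)\beta E$, and then asked when the temperature can be eliminated. For spherical metrics with $-g_{00}=g^{rr}$ he found that $S\propto E^2$ usually fails, whereas $S=4\pi U^2$ always holds. (We put $G=\hbar=c=k_B=1$.) He suggested that the second relation might extend beyond spherical symmetry, and left this open.

The relation involving $E$ has since been extended to stationary black holes and to other theories of gravity \cite{equi}. The thermodynamic form of the field equations has been extended to general static horizons, with an energy defined from the curvature of the horizon \cite{koth}. These results are identities and do not bound the entropy. The general bound that is available is the Penrose inequality $S\leq4\pi M^2$, where $M$ is the ADM mass \cite{hi,bray}; proofs for general initial data have recently been announced \cite{general}. But $M$ includes the energy of the matter \emph{outside} the black hole, and so this bound is attained only in vacuum.

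In this paper we show that all of the exterior Killing energy can be removed from $M$. The resulting bound $S\leq4\pi U^2$ needs no spatial symmetry and no field equations for the matter. It implies the Penrose inequality for static black holes, and it reduces to Padmanabhan's relation on his class of metrics. It also settles, for non-degenerate horizons, a conjecture of Khodabakhshi, L\"u and Yang \cite{kly}, which had been proved in spherical symmetry (see also \cite{lly}).

The proof rests on two observations. First, the Killing energy of the matter is the same on every slice, while the scalar curvature of the slice is not. We can therefore look for a slice on which the scalar curvature has been moved to a great distance, where its contribution to the mass is easily read off. Second, the weak energy condition is what makes the equation for such a slice elliptic.

\section{The energy of static horizons}

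Let $g=-N^2dt^2+\gamma_{\mu\nu}dx^\mu dx^\nu$ solve $G_{ab}=8\pi T_{ab}$. Here $N$ and $\gamma$ are smooth on a connected orientable three-manifold $\Sigma$, whose boundary $\cH$ is compact, non-empty and possibly disconnected. (Latin indices are spacetime indices and Greek indices are spatial.) We write $\xi=\partial_t$, $u=\xi/N$ and $\rho=T_{ab}u^au^b$, and denote the connection and volume element of $\gamma$ by $D$ and $dV$. We make three assumptions.

(i) Outside a compact set, $\Sigma$ is the exterior of a ball in $\mathbb{R}^3$. There $N-1$ and $\gamma_{\mu\nu}-\delta_{\mu\nu}$ are $O(1/r)$, each derivative gains a power of $1/r$, and $T_{ab}=O(r^{-3-\epsilon})$ for some $\epsilon>0$.

(ii) $N>0$ in the interior, and $\cH$ is a regular non-degenerate horizon. That is, near each component, in terms of the distance $s$ from it,
\[
\gamma=ds^2+\gamma_{AB}(s^2,x^C)dx^Adx^B,\qquad N^2=\kappa^2s^2\,[1+s^2b(s^2,x^C)],
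\]
with smooth $\gamma_{AB}$ and $b$. The constant $\kappa=2\pi/\beta>0$ may depend on the component. In the Kruskal coordinates $X^0=s\sinh\kappa t$, $X^1=s\cosh\kappa t$, the metric then extends smoothly across $\cH$, and $\xi$ vanishes on $\cH$.

(iii) The weak energy condition holds. Since $T^a{}_bu^b=-\rho u^a$ in a static spacetime, this says that $\rho\geq0$ and that the spatial tensor
\[
Q_{ab}=8\pi(T_{ab}+\rho g_{ab})
\]
is positive semi-definite.

Let $\cA$ be the total area of $\cH$ and $S=\cA/4$. We define the energy enclosed by the horizons by subtraction:
\begin{equation}
U=M-U_{\rm out},\qquad U_{\rm out}=\int_\Sigma N\rho\,dV. \label{defu}
\end{equation}
(A subtraction of this kind was used for static spheres in \cite{lbk}.) Our main result is that, \emph{under assumptions (i)--(iii),}
\begin{equation}
M\ \geq\ \sqrt{\frac{\cA}{16\pi}}+\int_\Sigma N\rho\,dV,\qquad\text{so that}\qquad S\leq4\pi U^2. \label{main}
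\end{equation}

It is useful to see the content of this in spherical symmetry, where it is elementary. Write $g^{rr}=1-2m(r)/r$ and $N^2=e^{-2\Phi}g^{rr}$, with the horizon at $r=r_+$. Einstein's equations give $m'=4\pi r^2\rho$ and $g^{rr}\Phi'=-4\pi r(\rho+p_r)$. Hence $\Phi\geq0$ and
\begin{equation}
U-\frac{r_+}{2}=\int_{r_+}^\infty(1-e^{-\Phi})\,m'\,dr\geq0. \label{sph}
\end{equation}
The class considered in \cite{pad} has $\Phi=0$. For it, Eq.~(\ref{defu}) reproduces the value $U=r_+/2$ used there, and Eq.~(\ref{main}) is an equality. In particular, neither coefficient in Eq.~(\ref{main}) can be increased.

To go beyond spherical symmetry we use tilted slices $t=\phi(x)$, with $\phi$ smooth up to $\cH$ and $N|D\phi|<1$. In Kruskal coordinates such a slice is a smooth spacelike hypersurface ending on $\cH$. Its metric is $h=\gamma-N^2d\phi^2$. Since $h-\gamma=O(s^2)$, the boundary $\cH$ is minimal and has area $\cA$ in this metric too. Let $n$ be the future unit normal, $K_{\mu\nu}=\nabla_\mu n_\nu$ the extrinsic curvature, $\sigma=\tr K$, and $\hn$ the connection of $h$. Put
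\[
\omega=-u\cdot n=(1-N^2|D\phi|^2)^{-1/2},\qquad y=\sqrt{\omega^2-1}.
\]
Split $\xi=\alpha n+v$ with $v$ tangent to the slice. Then $\alpha=N\omega$, $v_\mu=-N^2\partial_\mu\phi$ and $\alpha\,dV_h=N\,dV$. Killing's equation reads $\hn_{(\mu}v_{\nu)}=-\alpha K_{\mu\nu}$, and its trace is
\begin{equation}
N\sigma=D_\mu(N^2\omega D^\mu\phi). \label{mean}
\end{equation}
The Gauss equation gives the scalar curvature of $h$ as
\begin{equation}
R_h=16\pi\rho+2Q(n,n)-\sigma^2+|K|^2. \label{gauss}
\end{equation}
Now set $P^\mu=(K^{\mu\nu}-\sigma h^{\mu\nu})v_\nu$. The Codazzi equation gives $\hn_\mu P^\mu=Q(n,v)+\alpha(\sigma^2-|K|^2)$. Also $Q(n,v)=-\alpha Q(n,n)$, because $Q(n,\xi)=0$. Therefore
\begin{equation}
\hn_\mu P^\mu=\alpha\,[16\pi\rho+Q(n,n)-R_h]. \label{ident}
\end{equation}
The vector $P$ vanishes on $\cH$. So, whenever $\phi=0$ near infinity,
\begin{equation}
\int_\Sigma NR_h\,dV\geq16\pi U_{\rm out}. \label{total}
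\end{equation}
Tilting can thus redistribute the weighted scalar curvature but cannot reduce its total. We shall make $R_h$ almost zero in a large region, as it is on a Painlev\'e--Gullstrand slice. The total in Eq.~(\ref{total}) is then carried by a distant shell, and removing it lowers the mass by $U_{\rm out}$ or more.

Several earlier results add a matter term to the Penrose inequality. Inverse mean curvature flow gives a remainder whose weight depends on the solution of the flow, and it controls the area of only one component \cite{hi,mms}. The charged inequality \cite{jang} accounts for the Coulomb field of the horizon. Lam's formula \cite{lam} has an explicit weight, but applies to graphs in Euclidean space. In Eq.~(\ref{main}) the remainder is the conserved energy of arbitrary matter. As for the method, graphs in static spacetimes and related divergence identities appear in the work of Bray and Khuri \cite{bk}. Slices of prescribed scalar curvature were constructed by Gerhardt \cite{ger}, using elliptic regularization, and by Bayard \cite{bay} in flat spacetime. Our gradient estimate adapts their arguments and Bartnik's \cite{bar}. Gerhardt's theorem needs a compact Cauchy surface and a strictly convex function, so it does not apply here. We avoid the need for the latter by keeping the regularization and showing that its cost is small in an integral sense. The optical metric is used as in \cite{bre}, and the final conformal change follows Schoen and Yau \cite{sy}.

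\section{Derivation of the entropy bound}

We introduce three parameters. The first is a smooth function $0\leq\chi\leq1$ which vanishes near $\cH$ and equals one outside a collar of $\cH$. The second is a large radius $L$, and the third is a number $0<\varepsilon\leq1/L$. (A unit of length is fixed throughout, and regions such as $r\leq4L$ include the compact core of $\Sigma$.) Let $\lambda=\varepsilon+\zeta(r/L)$, where $\zeta$ rises smoothly from $0$ for $r\leq4L$ to $1$ for $r\geq5L$. For $0\leq\theta\leq1$ consider the equation
\begin{equation}
(1+\lambda^6)\sigma^2+2\varepsilon^6\sigma-|K|^2=f\equiv2\theta\,[8\pi\chi\rho+Q(n,n)],\qquad\sigma\geq0. \label{pde}
\end{equation}
We impose it on a compact region $\Omega\supset\{r\leq11L\}$, specified below, with $\phi=0$ on the outer boundary. At $\theta=1$, Eq.~(\ref{gauss}) gives
\begin{equation}
R_h=16\pi(1-\chi)\rho+\lambda^6\sigma^2+2\varepsilon^6\sigma\geq0. \label{rh}
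\end{equation}
Constants $C,c>0$ may depend on the spacetime and on $\chi$, and $C_L,c_L$ also on $L$. None of them depends on $\varepsilon$ or $\theta$.

Since $f\geq0$, Eq.~(\ref{pde}) is equivalent to
\begin{equation}
A\equiv(1+\lambda^6)\sigma+\varepsilon^6=\left[(1+\lambda^6)(|K|^2+f)+\varepsilon^{12}\right]^{1/2}. \label{concave}
\end{equation}
The left side minus the right side is smooth, concave and, for fixed $\varepsilon$, uniformly elliptic in $K$. Put $a^{\mu\nu}=Ah^{\mu\nu}-K^{\mu\nu}$ and $\cL=a^{\mu\nu}\hn_\mu\hn_\nu$. Let $k_\mu$ and $a_\mu=A-k_\mu$ be the eigenvalues of $K$ and $a$. On any solution,
\begin{equation}
\sigma,|K|\leq A,\qquad c\lambda^6A\leq a_\mu\leq2A,\qquad\sum a_\mu k_\mu=f-\varepsilon^6\sigma. \label{alg}
\end{equation}
Steps (a)--(c) below construct a solution, steps (d)--(f) control its curvature and its minimal surfaces, and step (g) extracts the inequality.

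\medskip
(a) \emph{The height of the slice.} The optical metric $\gamma/N^2$ is complete on the interior of $\Sigma$. Fix a large sphere $r=r_0$, and let $z$ be $r_0$ plus the signed optical distance from it, increasing outwards. Then $z\to-\infty$ at $\cH$ and $z/r\to1$ at infinity. The optical curvature is $O(r^{-3})$. Hence the Riccati equation along the outward normal geodesics shows that $z$ is smooth for $z\geq r_0$, and that its level surfaces have principal curvatures
\begin{equation}
b_1,b_2=[1+O(1/r_0)]/z \label{out}
\end{equation}
in the metric $\gamma$. We take $\Omega=\{z\leq12L\}$, including $\cH$.

At a point $x$ inside the sphere, $z$ need not be smooth, and we use Calabi's device \cite{cal}. Join $x$ to the sphere by a shortest optical geodesic. At its foot, replace the sphere by a tangent piece of surface which lies outside it and has half its principal curvatures. This surface has no focal point on the closed segment. The distance from it therefore defines a smooth function $\tilde z\leq z$ near $x$, with $\tilde z(x)=z(x)$ and $N|D\tilde z|=1$. (For $z\geq r_0$ put $\tilde z=z$.) Let $\nu=ND\tilde z$, let $b_1,b_2$ be the principal curvatures of the level surface of $\tilde z$ at $x$, and let $H=b_1+b_2$.

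The null hypersurfaces $t-\tilde z=$ constant have affine generators $(u+\nu)/N$ with expansion $H/N$. By Raychaudhuri's equation and $Q\geq0$, this does not increase outwards. Thus
\begin{equation}
H\geq cN\quad\text{for }z\leq r_0,\qquad H\geq c_LN\quad\text{on }\Omega. \label{expan}
\end{equation}
The Riccati comparison bounds the Hessian of a distance function from above. So $b_1,b_2$ are also bounded below on compact subsets of the interior.

Given a function $Y(z)\geq0$, define $\phi_-(z)$ by $\phi_-'=Y/\sqrt{1+Y^2}$ and $\phi_-(12L)=0$. The slice $t=\phi_-(\tilde z)$ has normal $\sqrt{1+Y^2}\,u+Y\nu$ and principal curvatures $Yb_1$, $Yb_2$ and $(Y'+Y\partial_\nu N)/N$. On it,
\begin{equation}
\sigma^2-|K|^2-2Q(n,n)=2Y^2\left[\frac HN\left(\frac{Y'}{Y}+\partial_\nu N\right)+b_1b_2-Q(\nu,\nu)\right]. \label{barrier}
\end{equation}
Choose $z_1<r_0-1$ so that $\chi=0$ for $z<z_1+1$. For $z_1<z\leq r_0$ we have $H\geq c$ and $b_1b_2\geq-C(H+C)$. So the bracket exceeds one, and $\sigma>0$, once $Y'/Y$ exceeds a large constant. For $z\geq r_0$, Eq.~(\ref{out}) shows that the bracket exceeds $1/(18z^2)$, and $\sigma>0$, provided $Y'/Y\geq-4/(9z)$ and $r_0$ is large. Take a smooth $Y$ which vanishes exactly for $z\leq z_1$, meets both conditions, and is proportional to $z^{-4/9}$ for large $z$. Since $\rho=O(z^{-3})$, multiplying $Y$ by a constant independent of $L$ ensures that
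\begin{equation}
\sigma>(|K|^2+f)^{1/2}\qquad\text{on this slice, for }z>z_1. \label{strict}
\end{equation}

We claim that every solution of Eq.~(\ref{pde}) obeys
\begin{equation}
-t_L\leq\phi_-\leq\phi\leq0,\qquad t_L=CL^{5/9}. \label{height}
\end{equation}
The first inequality follows from $\phi_-'\leq Y$. The last follows on multiplying Eq.~(\ref{mean}) by the positive part of $\phi$ and integrating. Suppose now that $\phi-\phi_-$ has a negative minimum at $x$. If $z(x)>z_1$, a time translate of $t=\phi_-(\tilde z)$ touches the solution from the past. The two have the same normal there, and the solution has the larger $K$. As $\tr K-(|K|^2+f)^{1/2}$ is non-decreasing in $K$, Eq.~(\ref{strict}) gives $\sigma^2-|K|^2>f$ for the solution, contradicting Eq.~(\ref{pde}).

If $z(x)\leq z_1$ or $x\in\cH$, then $x$ is a minimum of $\phi$ itself. The slice $t=\phi(x)$ solves Eq.~(\ref{concave}) for $z<z_1+1$. By the strong maximum principle, $\phi$ is constant on the component of this set which contains $x$. (If $x\in\cH$, the two slices are tangent at $x$ in Kruskal coordinates, and Hopf's boundary lemma applies.) That component contains points with $z>z_1$, where $\phi-\phi_-$ is smaller still. This contradiction proves Eq.~(\ref{height}). It also follows that $N|D\phi|\leq\phi_-'<1$ on the outer boundary.

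\medskip
(b) \emph{The tilt of the slice.} We measure spacetime tensors in the rest frame of $u$. Call a length $\ell$ admissible at a point if $\ell\varepsilon^6\leq C$ and, for $k\leq2$, the $k$th covariant derivatives of $u$, $\lambda$, $\chi$ and $\ell^2R_{abcd}$ are $O(\ell^{-k})$ there. The value $\ell=N(x)$ is admissible at every interior point $x$, and $\ell=L$ is admissible for $r\geq L/4$.

We shall find a constant $c_0>0$ with the following property. Let $\tau=t+\eta(x)$ with $N\ell|\nabla^2\eta|\leq1$, and let $j\geq1/c_0$. If $\omega\tau^j$ has a local maximum at an interior point of a solution where $\tau>0$, then at that point
\begin{equation}
c_0\,\frac y\omega\leq N|D\eta|+\frac{N\tau}{j\ell}. \label{gradlem}
\end{equation}

Rescale lengths and $t$ so that $\ell=N=1$ at the point. Let $u^\top$ be the tangential part of $u$, which has length $y$. In an orthonormal frame diagonalizing $K$, differentiating $\omega=-u\cdot n$ gives
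\begin{align}
\hn\omega&=-Ku^\top+O(\omega^2), \label{domega}\\
\hn_\mu\hn_\mu\omega&=\omega k_\mu^2-\hn_{u^\top}K_{\mu\mu}+O(\omega^2|k_\mu|+\omega^3)\qquad\text{(no sum)}. \nonumber
\end{align}
The second line uses the Codazzi equation. Its curvature term is $O(\omega^3)$, because a boost enlarges a unit bivector only by a factor $O(\omega)$. Differentiating Eq.~(\ref{pde}) along $u^\top$,
\[
2a^{\mu\nu}\hn_{u^\top}K_{\mu\nu}=u^\top(f)-\sigma^2u^\top(\lambda^6)=O(\omega^4+\omega^3|K|+\omega^2\lambda^3\sigma^2).
\]
Put $\cG=\sum a_\mu k_\mu^2$, so that $\cG\geq c\lambda^6A\sigma^2$ by Eq.~(\ref{alg}). The Cauchy--Schwarz inequality now gives
\begin{equation}
\cL\omega\geq\tfrac{9}{10}\,\omega\,\cG-CA\omega^3\qquad\text{wherever }A\geq\omega. \label{lomega}
\end{equation}
At such points we also have $|\cL\tau|\leq CA\omega^2$, provided $|D\eta|\leq1$. This follows from $\hn^2\tau=\nabla^2\tau+n(\tau)K$, Eq.~(\ref{alg}) and $f=O(\omega^2)$.

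Suppose that Eq.~(\ref{gradlem}) fails, and let $o(1)$ denote quantities which tend to zero with $c_0$. Put $e=-u^\top/y$ and $\Lambda=j\omega/\tau$. Then $\hn\tau=y(e+o(1))$ and $\Lambda>\omega^2/(c_0y)>\omega/c_0$. At the maximum, $\hn\omega=-\Lambda\hn\tau$, so Eq.~(\ref{domega}) gives $Ke=-\Lambda(e+o(1))$. Hence $K$ has an eigenvalue $k_1=-\Lambda(1+o(1))$, and $A\geq|k_1|\geq\omega$. Moreover,
\[
a(\hn\ln\omega,\hn\ln\omega)\leq(1+o(1))(A+\Lambda)\Lambda^2=(1+o(1))\,a_1k_1^2.
\]
By Eq.~(\ref{alg}), $a_2k_2+a_3k_3\geq a_1(|k_1|-C)$ and $a_2+a_3\leq4a_1$. The Cauchy--Schwarz inequality then gives $\cG\geq(5/4-o(1))a_1k_1^2$. Using Eq.~(\ref{lomega}),
\begin{align*}
0\geq\cL\ln(\omega\tau^j)&=\frac{\cL\omega}{\omega}-\Big(1+\frac1j\Big)a(\hn\ln\omega,\hn\ln\omega)+\frac{j\cL\tau}{\tau}\\
&\geq\big(\tfrac18-o(1)\big)A\Lambda^2-CA\omega^2-CA\omega\Lambda.
\end{align*}
This is impossible for small $c_0$, which proves Eq.~(\ref{gradlem}).

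We apply it twice. First take $\ell=N$, $\eta=t_L+1$ and $j=2(t_L+1)/c_0$, so that $1\leq\tau\leq t_L+1$. At an interior maximum $y/\omega\leq1/2$. On $\cH$ we have $\omega=1$, and on the outer boundary $\omega$ is bounded by step (a). Hence
\begin{equation}
\omega\leq C_L\qquad\text{on }\Omega. \label{tilt1}
\end{equation}
Next take $x_0$ with $L/2\leq r\leq10L$. On the ball $|x-x_0|\leq L/4$ use $\ell=L$, $j=1/c_0$ and $\eta=L^{8/9}(1/16-|x-x_0|^2/L^2)$. By Eq.~(\ref{height}), $\tau\leq0$ on the boundary of the ball, and $\tau(x_0)\geq(1-CL^{-1/3})\max\tau>0$. At the maximum of $\omega\tau^j$ over $\{\tau>0\}$, Eq.~(\ref{gradlem}) gives $y\leq CL^{-1/9}$. Therefore
\begin{equation}
\omega\leq1+CL^{-2/9}\qquad\text{for }L/2\leq r\leq10L. \label{tilt2}
\end{equation}

\medskip
(c) \emph{Existence.} Fix $\chi$, $L$ and $\varepsilon$. At $\theta=0$ a solution is $\phi=0$. We show that the set of $\theta$ for which a solution exists is closed and open.

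The closure $\cK$ of $\{-t_L\leq t\leq0\}\times\Omega$ in the extended spacetime is compact. Let $Z$ be $\xi$ plus the field $\partial/\partial X^0$, cut off outside a thin collar of $\cH$. Then $Z$ is smooth and future timelike on $\cK$, and $Z(t)\geq1$. Its flow from $t=0$ provides coordinates in which each solution is the graph of a function on $\Omega$ vanishing on all of $\partial\Omega$. The Kruskal components of $u$ are bounded on $\cK$, so Eq.~(\ref{tilt1}) confines $n$ to a compact set of timelike vectors. The graph functions are therefore bounded in $C^1$.

We now use the Evans--Krylov--Safonov estimate \cite{saf}. It applies to an operator which is uniformly elliptic and concave in the second derivatives, and which, together with its derivatives in the remaining variables, grows at most linearly in them. It states that solutions with zero boundary values which are bounded in $C^1$ have second derivatives bounded in a H\"older norm, up to the boundary. Equation (\ref{concave}) is of this type near the compact set just described, since $K$ is affine in the second derivatives. This estimate and Schauder theory give closedness.

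Equation (\ref{concave}) is invariant under the flow of $\xi$. Hence $\alpha$ solves its linearization for normal displacements. The function $\alpha=N\omega$ is positive off $\cH$ and vanishes to first order on $\cH$. Suppose another solution $\varphi$ vanishes on $\partial\Omega$ and is positive somewhere, and let $\mu=\sup\varphi/\alpha<\infty$. Then $\mu\alpha-\varphi$ is a non-negative solution which is positive on the outer boundary. By the strong maximum principle and Hopf's lemma it exceeds a positive multiple of $\alpha$, contradicting the choice of $\mu$. The linearized Dirichlet problem is thus invertible, and the implicit function theorem gives openness. From now on $\phi$ is a solution with $\theta=1$.

\medskip
(d) \emph{The extrinsic curvature.} Suppose that $\ell$ is admissible and $\omega$ is bounded on a ball of radius comparable to $\ell$. We show that $\lambda^4\sigma\leq C/\ell$ at the centre, where $C$ depends on the bound for $\omega$.

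Scale to $\ell=1$ and consider a point where $\lambda^3\sigma$ exceeds a large constant. There $A\leq C\sigma$ and $|K|^2\geq(1+\lambda^6/2)\sigma^2$. Simons' identity for a spacelike hypersurface is
\[
\hat\Delta K=\hn^2\sigma+|K|^2K-\sigma K^2+O(1+|K|).
\]
We also have $\hn f=O(\sigma)$, $\hat\Delta f=O(\sigma^2+|\hn\sigma|)$ and $\hat\Delta\lambda^6=O(\lambda^3\sigma)$. The Laplacian of Eq.~(\ref{pde}) is therefore
\begin{align*}
\cL\sigma={}&|\hn K|^2-(1+\lambda^6)|\hn\sigma|^2+|K|^4-\sigma\tr K^3\\
&+O(\sigma^2+\lambda^3\sigma^3+\lambda^3\sigma|\hn\sigma|).
\end{align*}
The gradient of Eq.~(\ref{pde}) is $|K|\,\hn|K|=A\hn\sigma+O(\lambda^3\sigma^2)$. Since $A^2\geq(1+\lambda^6)|K|^2$, the first two terms above add up to at least $-C\lambda^3\sigma|\hn\sigma|$. The next two add up to at least $|K|^3(|K|-\sigma)\geq c\lambda^6\sigma^4$. Hence
\[
\cL\sigma\geq c\lambda^6\sigma^4-C\lambda^3\sigma|\hn\sigma|.
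\]
Let $\eta(x)$ be a cutoff function for the ball, put $\varphi=\eta\lambda^4$, and consider the maximum of $\varphi\sigma$. If $\lambda^3\sigma$ is not large there, we are done. Otherwise $|\hn\sigma|/\sigma=|\hn\varphi|/\varphi\leq C/(\eta\lambda)$, and $|\cL\varphi|/\varphi\leq C\sigma/(\eta\lambda)^2$ by Eq.~(\ref{alg}). So $0\geq c\lambda^6\sigma^3-C\sigma/(\eta\lambda)^2$, which again gives $\varphi\sigma\leq C$. With Eqs.~(\ref{tilt1}) and (\ref{tilt2}) we obtain
\begin{equation}
\varepsilon^4\sigma\leq C_L/N\quad(r\leq4L),\qquad\lambda^4\sigma\leq C/L\quad(L\leq r\leq9L). \label{curv}
\end{equation}

\medskip
(e) \emph{The scalar curvature.} The bounds in Eq.~(\ref{curv}) degenerate as $\varepsilon\to0$, but the integral of $\sigma$ does not. Indeed, $-(Z\cdot n)\sigma=\tr_h\nabla Z-\hn\cdot Z^\top$ gives $\int_\Omega\sigma\,dV\leq C_L$. Equations (\ref{rh}) and (\ref{curv}) then yield
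\begin{equation}
\int_{r\leq4L}NR_h\,dV\leq16\pi\int_\Sigma N(1-\chi)\rho\,dV+C_L\varepsilon^2. \label{inner}
\end{equation}

In the distant region let $\eta$ be a cutoff on the scale $L$, supported where Eq.~(\ref{tilt2}) holds. Multiply Eq.~(\ref{mean}) first by $\eta^2(\phi+t_L)\geq0$ and then by $\eta^2$. Since $\sigma\geq0$, integration by parts gives
\begin{equation}
\int_{L\leq r\leq9L}|D\phi|^2dV\leq Ct_L^2L,\qquad\int_{L\leq r\leq9L}\sigma\,dV\leq Ct_LL. \label{cacc}
\end{equation}
By Eqs.~(\ref{rh}) and (\ref{curv}), $R_h^2\leq2(\lambda^4\sigma)^3\sigma+8\varepsilon^{12}\sigma^2\leq C\sigma/L^3$ in this shell. So the integral of $R_h^2$ over it is at most $CL^{-13/9}$.

For $5L\leq r\leq8L$ we have $\lambda\geq1$, so $|K|\leq C/L$ and $|K|^2\leq C(R_h+\varepsilon^{12})$. Integrate Eq.~(\ref{ident}) against the square of a cutoff supported there, and use $|P|\leq C|K||D\phi|$ and Eq.~(\ref{cacc}). The result is
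\[
\int_{6L\leq r\leq7L}|K|^2dV\leq Ct_L^2/L\leq CL^{1/9}.
\]
We now multiply $\phi$ by a cutoff which falls from one at $r=6L$ to zero at $r=7L$, and extend it by zero. In this shell any slice with bounded $\omega$ has $K_{\mu\nu}=N\omega\,\partial_\mu\partial_\nu\phi+O(L^{-2})$. By Eqs.~(\ref{height}), (\ref{tilt2}) and (\ref{cacc}), the new slice is spacelike and still obeys Eq.~(\ref{tilt2}) and both bounds on $K$. From here on $h$ denotes its metric, which equals $\gamma$ for $r\geq7L$.

The curvature $R_h$ can be negative only for $6L\leq r\leq7L$, where Eq.~(\ref{gauss}) gives $|R_h|\leq C(|K|^2+L^{-3})$. Let $0\leq\psi\leq1$ be smooth, supported in $2L\leq r\leq8L$, and equal to one for $3L\leq r\leq7L$. Put $q=\psi R_h$, with negative part $q_-$. We have shown that
\begin{equation}
R_h-q\geq0,\qquad\|q\|_{2}\leq CL^{-13/18},\qquad\int q_-\,dV\leq CL^{1/9}. \label{qbounds}
\end{equation}
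Subtracting Eq.~(\ref{inner}) and the contribution of $r\geq7L$ from Eq.~(\ref{total}), we also get
\begin{equation}
\int Nq\,dV\geq16\pi\int_{r\leq7L}N\chi\rho\,dV-C_L\varepsilon^2. \label{qtotal}
\end{equation}

\medskip
(f) \emph{The enclosing area.} Tilting shrinks areas, so we must check that $\cH$ cannot now be enclosed by a much smaller surface. Let $\cS$ be a surface enclosing $\cH$ with least $h$-area $\cA_h\leq\cA$. It is smooth and minimal, and each of its components either is a component of $\cH$ or is disjoint from $\cH$ \cite{hi}. We claim that
\begin{equation}
\cA_h\to\cA\qquad\text{as }\varepsilon\to0,\text{ for fixed large }L. \label{area}
\end{equation}

For $r\geq L$ the metric $h$ is uniformly equivalent to the flat one. If $\cS$ met $r\geq2L$, the lower density bound for area minimizers would give $\cA_h\geq cL^2>\cA$. So $\cS$ lies in $r<2L$, where Eqs.~(\ref{alg}) and (\ref{curv}) give
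\[
\tr_{\cS}K\geq\sigma-A=-\varepsilon^6(\sigma+1)\geq-C_L\varepsilon^2/N.
\]
Because $\cS$ is minimal in the slice, any spacetime function $\varphi$ obeys
\begin{equation}
\Delta_{\cS}\varphi=\tr_{\cS}\nabla^2\varphi+(\tr_{\cS}K)\,n(\varphi). \label{laps}
\end{equation}
On a component disjoint from $\cH$, let $x$ maximize the advanced time $t+z$. Then $\varphi=t+\tilde z$ has a local maximum at $x$. Its gradient is null and is normal to $\cS$ at $x$, so $\tr_{\cS}\nabla^2\varphi$ is the null expansion $H/N$. Also $0<n(\varphi)\leq2\omega/N$. Equations (\ref{expan}) and (\ref{laps}) give $0\geq c_L-C_L\varepsilon^2/N^2$, that is, $N(x)\leq C_L\varepsilon$. By Eq.~(\ref{height}), $z\leq z(x)+t_L$ on the whole component. Hence $\cS$ lies in a collar $s\leq s_\varepsilon$ with $s_\varepsilon\to0$.

In this collar take $\varphi=s\sinh\kappa(t+t_L)$, which is a boosted Kruskal time. On the slice, $0\leq\varphi\leq C_Ls$ and $0<n(\varphi)\leq C_L$, and the Hessian of $\varphi$ is bounded. Equation (\ref{laps}) gives $\Delta_{\cS}\varphi\geq-C_L(1+\varepsilon^2/s)$, and so
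\[
\int_{\cS}|\nabla_{\cS}\varphi|^2=-\int_{\cS}\varphi\,\Delta_{\cS}\varphi\leq C_L(s_\varepsilon+\varepsilon^2)\,\cA_h.
\]
Project $\cS$ to $\cH$ along the lines $x^A=$ constant. The projection is onto, since $\cS$ encloses $\cH$. By the Kruskal form of $g$, it pulls the metric of $\cH$ back to at most $(1+C_Ls^2)h+d\varphi^2$. Therefore $\cA\leq[1+C_L(s_\varepsilon+\varepsilon^2)]\cA_h$, which proves Eq.~(\ref{area}).

\medskip
(g) \emph{Removing the distant shell.} Let $J$ be supported in $2L\leq r\leq8L$, and let $\varphi$ be the decaying solution of $\hat\Delta\varphi=J$ with Neumann condition on $\cH$. The energy identity and the Sobolev inequality on $r\geq L$ give $\|\varphi\|_{6}\leq CL\|J\|_2$ on that region. The local maximum estimate \cite[Theorem 8.17]{gt} gives $|\varphi|\leq C(L^{-1/2}\|\varphi\|_6+L^{1/2}\|J\|_2)$ on the shell. By the maximum principle, $|\varphi|\leq CL^{1/2}\|J\|_2$ everywhere. In view of Eq.~(\ref{qbounds}), iteration then produces a smooth solution of
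\[
8\hat\Delta W=qW,\qquad\partial_sW|_{\cH}=0,\qquad W\to1,\qquad\text{with}\quad|W-1|\leq CL^{-2/9}.
\]

The metric $W^4h$ is asymptotically flat, has minimal boundary, and has scalar curvature $W^{-4}(R_h-q)\geq0$. Bray's theorem \cite{bray} states that the mass of such a metric is at least $\sqrt{\cA_{\min}/16\pi}$, where $\cA_{\min}$ is the least area enclosing the boundary. The mass of $W^4h$ is $M-(1/16\pi)\int qW\,dV_h$, and $\cA_{\min}\geq(\inf W)^4\cA_h$. On the support of $q$ we have $W\,dV_h=[1+O(L^{-2/9})]N\,dV$. Using Eqs.~(\ref{qbounds}) and (\ref{qtotal}), we arrive at
\[
M\geq(1-CL^{-2/9})\left[\sqrt{\frac{\cA_h}{16\pi}}+\int_{r\leq7L}N\chi\rho\,dV\right]-CL^{-1/9}-C_L\varepsilon^2.
\]
Let $\varepsilon\to0$, using Eq.~(\ref{area}). Then let $L\to\infty$, and last of all let $\chi\to1$. This proves Eq.~(\ref{main}).

\section{Thermodynamic consequences}

We now return to the question of whether $S=4\pi U^2$ holds \emph{exactly} without spherical symmetry. Equation (\ref{sph}) shows that this cannot be expected for general matter, even in the spherical case. The natural test is provided by non-spherical black holes whose radial pressure is $-\rho$. We construct two such families, both of generalized Kerr--Schild type \cite{exact}.

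Let $-V^2dt^2+\gamma_0$ be a static vacuum metric. Let $z$ now be any smooth solution of $V|dz|_{\gamma_0}=1$, let $0<k(z)<1$, and put
\begin{equation}
g=-V^2(1-k)\,dt^2+\gamma_0+\frac{V^2k}{1-k}\,dz^2. \label{family}
\end{equation}
The slice with $d\phi=\sqrt k\,dz/(1-k)$ has $h=\gamma_0$, $\alpha=V$ and $v=-V^2d\Psi$, where $d\Psi=\sqrt k\,dz$. Hence $K=V\hn^2\Psi+dV\otimes d\Psi+d\Psi\otimes dV$, and
\[
\hn\cdot K-d\sigma=\big(V\,{\rm Ric}_{\gamma_0}-\hn^2V+(\hat\Delta V)\gamma_0\big)(\hn\Psi,\cdot)=0
\]
by the vacuum equations. The Codazzi equation then gives $Q(n,\cdot)=0$. Thus the unit normal $\nu$ to the surfaces $z=$ constant is a principal direction of the stress, with pressure $-\rho$. If $H_0$ is the mean curvature of these surfaces in $\gamma_0$, then $P=VkH_0\nu$, and Eq.~(\ref{ident}) becomes
\begin{equation}
16\pi V\rho=\hn\cdot(VkH_0\nu),\qquad16\pi U_{\rm out}=\left[\oint VkH_0\right]_{\rm horizon}^{\infty}. \label{flux}
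\end{equation}
In what follows $0<r_-<r_+$ are fixed, $\varphi$ is any smooth function on the unit sphere, and $\delta$ is a small parameter.

For the first family, take the Schwarzschild background $V^2=1-r_+/r$, with tortoise coordinate $r_*(r)$, and write $z=r_*+\eta$. In terms of $x=1/r$, the equation for $z$ is
\[
2\eta_x-x^2(1-r_+x)\,\eta_x^2=|\nabla_{S^2}\eta|^2.
\]
For small $\delta$, the method of characteristics gives a smooth solution of order $\delta$ on $0\leq x\leq1/r_+$, with $\eta=\delta\varphi$ at $r=r_+$. Define $\bar r$ by $r_*(\bar r)=z$; it is smooth up to $r=r_+$. Choose $k=r_-/\bar r$. The horizon is regular and has area $4\pi r_+^2$. The mass is $(r_++r_-)/2$, and Eq.~(\ref{flux}) gives $U_{\rm out}=r_-/2$. Hence $S=4\pi U^2$ \emph{exactly}. On the horizon, Eq.~(\ref{flux}) also gives
\[
\rho=\frac{r_-}{8\pi r_+^3}\left[1+\frac{\delta}{2r_+}\Delta_{S^2}\varphi+O(\delta^2)\right].
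\]
So these black holes are not spherically symmetric when $\varphi$ is non-constant and $\delta\neq0$ is small.

For the second family, take the flat background $V=1$. Let $z-r_+$ be the distance from the convex body with support function $r_++\delta\varphi$, and choose $1-k=(1-r_+/z)(1-r_-/z)$. The surface of the body is a regular horizon, and again $M=(r_++r_-)/2$. This time Eq.~(\ref{flux}) gives
\[
U=\frac1{16\pi}\oint_{\cH}H_0.
\]
Equation (\ref{main}) is then precisely Minkowski's inequality $\oint H_0\geq\sqrt{16\pi\cA}$. It is strict unless the body is a ball.

Both families obey the weak energy condition for small $\delta$. At $\delta=0$ each reduces to the Reissner--Nordstr\"om metric, whose density and transverse pressures equal $r_+r_-/8\pi r^4$. The metrics depend smoothly on $\delta$ up to the horizon. At large $r$ they differ from that metric by $O(\delta/r^2)$, with the corresponding decay of derivatives. The density and transverse stresses therefore change by $O(\delta/r^4)$ and stay positive, while the radial pressure remains exactly $-\rho$. We conclude that $S=4\pi U^2$ does extend beyond spherical symmetry, but is not a general law even for this kind of matter. What holds in general is the inequality (\ref{main}).

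We next combine this inequality with $S=(1/2)\beta E$. Let $p$ be the mean of the three principal pressures, so that $D^2N=4\pi N(\rho+3p)$. Integrating over $\Sigma$, and using the equality of the Komar and ADM masses \cite{beig}, we get
\begin{equation}
E\equiv M-\int_\Sigma N(\rho+3p)\,dV=2\sum_iT_iS_i. \label{komar}
\end{equation}
Here $T_i=1/\beta_i$ and $S_i$ refer to the components of the horizon. This is the relation of \cite{pad}, applied to the exterior. The free energy of the exterior, in the sense of \cite{pad}, is the Einstein--Hilbert action per unit time,
\[
F=\frac1{16\pi}\int_\Sigma N\,{}^{(4)}\!R\,dV=\frac12\int_\Sigma N(\rho-3p)\,dV.
\]
Since $U=(M+E)/2-F$, Eq.~(\ref{main}) is equivalent to
\begin{equation}
M+2\sum_iT_iS_i\ \geq\ \sqrt{S/\pi}+2F. \label{thermo}
\end{equation}

Khodabakhshi, L\"u and Yang \cite{kly} conjectured that $M+2TS\geq\sqrt{S/\pi}$ for every static, asymptotically flat black hole of spherical topology which obeys the null energy condition and the trace condition $\rho\geq3p$. These two conditions give $4\rho=3(\rho+p)+(\rho-3p)\geq0$, and hence the weak energy condition. They also give $F\geq0$. Equation (\ref{thermo}) therefore proves their conjecture under assumptions (i) and (ii). It allows several horizons, and it adds the term $2F$, with which the inequality is saturated by all the equality cases found above.

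The trace condition can be replaced by any bound $p\leq w\rho$ with constant $w\geq-1/3$. For a single horizon, Eqs.~(\ref{main}) and (\ref{komar}) then bound the temperature from below:
\[
2TS\geq(1+3w)\sqrt{S/4\pi}-3wM.
\]
The dominant energy condition allows one to take $w=1$.

Finally, we note what has not been shown. We have not classified the cases of equality in Eq.~(\ref{main}); the first family shows that they are not all spherical. The proof uses the bifurcation surface, so it does not cover degenerate horizons. It also uses asymptotic flatness, so it does not cover the cosmological horizons which were included in \cite{pad}.

\begin{thebibliography}{99}
\bibitem{pad} T.~Padmanabhan, Class. Quantum Grav. {\bf 21} (2004) 4485, gr-qc/0308070.
\bibitem{equi} R.~Banerjee and B.~R.~Majhi, Phys. Rev. D {\bf 81} (2010) 124006; T.~Padmanabhan, Phys. Rev. D {\bf 81} (2010) 124040.
\bibitem{koth} D.~Kothawala and T.~Padmanabhan, Phys. Rev. D {\bf 79} (2009) 104020.
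\bibitem{hi} G.~Huisken and T.~Ilmanen, J. Diff. Geom. {\bf 59} (2001) 353.
\bibitem{bray} H.~L.~Bray, J. Diff. Geom. {\bf 59} (2001) 177.
\bibitem{general} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, and \emph{The spacetime Penrose inequality with charge and original-data rigidity}, preprints (2026), github.com/openai/math.
\bibitem{kly} H.~Khodabakhshi, H.~L\"u and R.-Q.~Yang, \emph{Tightening the Penrose inequality}, arXiv:2207.08833, Section 2.6.
\bibitem{lly} K.-P.~Lu, H.~L\"u and R.-Q.~Yang, arXiv:2610.35264.
\bibitem{lbk} D.~Lynden-Bell and J.~Katz, Mon. Not. R. Astron. Soc. {\bf 213} (1985) 21P.
\bibitem{mms} E.~Malec, M.~Mars and W.~Simon, Phys. Rev. Lett. {\bf 88} (2002) 121102.
\bibitem{jang} P.~S.~Jang, Phys. Rev. D {\bf 20} (1979) 834.
\bibitem{lam} M.-K.~G.~Lam, arXiv:1010.4256.
\bibitem{bk} H.~L.~Bray and M.~A.~Khuri, Discrete Contin. Dyn. Syst. {\bf 27} (2010) 741.
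\bibitem{ger} C.~Gerhardt, J. Reine Angew. Math. {\bf 554} (2003) 157, math/0207054.
\bibitem{bay} P.~Bayard, Calc. Var. Partial Diff. Eq. {\bf 18} (2003) 1.
\bibitem{bar} R.~Bartnik, Acta Math. {\bf 161} (1988) 145.
\bibitem{bre} S.~Brendle, Publ. Math. IH\'ES {\bf 117} (2013) 247.
\bibitem{sy} R.~Schoen and S.-T.~Yau, Commun. Math. Phys. {\bf 65} (1979) 45.
\bibitem{cal} E.~Calabi, Duke Math. J. {\bf 25} (1958) 45.
\bibitem{saf} M.~V.~Safonov, Math. USSR Izv. {\bf 33} (1989) 597; Y.-Z.~Chen and L.-C.~Wu, \emph{Second Order Elliptic Equations and Elliptic Systems} (AMS, 1998), Chapter 7.
\bibitem{gt} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983).
\bibitem{exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge, 2003), Chapter 32.
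\bibitem{beig} R.~Beig, Phys. Lett. A {\bf 69} (1978) 153.
\end{thebibliography}

\end{document}
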